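# The Max-Flow Min-Cut Theorem Fails for Quantum Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the distribution of entanglement between two terminals of a network of independent point-to-point quantum channels. The cut-set bound is the smallest joint capacity of the channels crossing a cut. It equals the capacity for classical networks of this kind and for several important quantum ones. First, we derive a strong converse bound that divides the nodes into three groups instead of two. It holds for arbitrary finite-dimensional channels and adaptive protocols with unlimited two-way classical communication. We use it to exhibit a three-node network whose quantum and secret-key capacities are zero, although its cut-set bound is arbitrarily large. It follows that a simple graph satisfies the max-flow min-cut theorem for all channel assignments if and only if it has a single path between the terminals. Second, we show that the cut-set bound also fails without classical communication, by an arbitrarily large difference and ratio.

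## I. Introduction

The capacity of a classical unicast network of independent noisy links equals the capacity of its smallest cut [1]. Each relay decodes what it receives, and the decoded bits are routed along a maximum flow.

The quantum counterpart of this strategy is the repeater [2]. Neighboring nodes distill Bell pairs, which are joined along paths by entanglement swapping. The cut-set bound also has a counterpart: merge all nodes on each side of a cut and take the capacity between the two resulting parties.

Quantum capacities need not add, so the value of a cut must be the *joint* capacity of the links that cross it. The question is whether a network, whose nodes are in fact separated, can attain this value. To our knowledge, this has remained open for general channels. We show that the answer is negative, and that the cut-set bound does not even decide whether the capacity is positive.

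### A. Related Work

Cut-set converses based on entanglement measures were obtained by Azuma–Mizutani–Lo [3], Pirandola [4] and Rigovacca *et al.* [5]. Pirandola proved the max-flow min-cut theorem for "distillable" channels, which include the erasure, dephasing and pure-loss channels. Horodecki–Oppenheim–Winter [6] proved a min-cut formula for helper-assisted distillation from any pure state, and Dutil–Hayden [7] gave achievable rates for mixed states.

Smith–Yard [8] found two channels of zero unassisted quantum capacity with positive joint capacity. With two-way communication, any state with non-positive partial transpose (NPT) becomes distillable together with a suitable state with positive partial transpose (PPT) [9], [10].

Bäuml *et al.* [11] showed that the secret key in certain PPT states is almost entirely lost at an untrusted repeater. More recently, a composition of two PPT maps was used to construct an entangled state with zero key [12]. Blakaj–Theurer–Horodecki [13] proved that key cannot be repeated through jointly undistillable states. Das–Bäuml–Horodecki [14] extended this to arbitrary key dimension and to networks of channels, and they report related results of He on PPT networks. The use of the matrix geometric mean to obtain a sharp bound on the privacy test is credited to Gao in [15]. Finally, Faisal [16] proved that some NPT Werner states have zero distillable entanglement and zero key. Our converse builds on the techniques of [12]–[16].

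Together, [10] and [16] give two useless links that are useful in parallel. These results do not say what happens when a relay interrupts one of the two links. A proof that the relay path has zero capacity is not enough, because zero-capacity resources can activate each other.

### B. Contribution and Outline

Our results are as follows.

1. We prove a converse for arbitrary networks that uses two cuts simultaneously (Theorem 1, Section II-C). It can lie strictly below the cut-set bound, and hence below every bound obtained by estimating the capacity of one cut.
2. We determine the capacity of a family of single-relay networks. It can be any nonnegative integer, including zero, while the cut-set bound is arbitrarily large (Theorem 2, Section III-A). The min-cut formula for assisted distillation fails for mixed states in the same way (Corollary 1).
3. We characterize the simple graphs on which the cut-set bound is always tight (Theorem 3, Section III-B).
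4. We prove an unbounded separation without classical communication (Theorem 4, Section IV).

### Notations

All systems are finite-dimensional, logarithms are binary, and $h$ is the binary entropy. On $\mathbb C^d\otimes\mathbb C^d$, let $F$ be the swap and put
$$|\Upsilon\rangle=\sum_i|ii\rangle,\qquad G=|\Upsilon\rangle\langle\Upsilon|,\qquad \Phi_d=G/d .$$
The superscript $\Gamma$ transposes one factor of a bipartite operator, so $F^\Gamma=G$. The superscript $T_{AB}$ transposes the systems $A$ and $B$ only. Fidelity means squared fidelity.

The Choi operator of a completely positive (CP) map $\mathcal N$ is
$$J_{\mathcal N}=\sum_{ij}|i\rangle\langle j|\otimes\mathcal N(|i\rangle\langle j|).$$
A channel is PPT if $J_{\mathcal N}^\Gamma\ge0$. For $J\ge0$, let $\nu(J)=\|\mathrm{Tr}_{\rm out}J\|_\infty$. The map with Choi operator $J$ multiplies the trace of a positive operator by at most $\nu(J)$, even when it acts on a subsystem. For a channel, $\nu=1$.

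## II. A Converse Beyond the Cut-Set Bound

In this section we define the network model and the quantities that appear in the converse, and then state the converse.

### A. Definition of the Quantum Relay Network

A network is a finite graph with node set $\mathcal V$ and two terminals $A,B$. Each edge $e$ carries a channel $\mathcal N_e$ in one of its two directions. For $\mathcal S\subseteq\mathcal V$, let $\delta(\mathcal S)$ be the set of edges with exactly one end in $\mathcal S$.

A *private state* of dimension $K$ [17] has the form
$$
\gamma=\frac1K\sum_{i,j=1}^K|ii\rangle\langle jj|\otimes U_i\,\varsigma\,U_j^\dagger , \tag{1}
$$
where $\varsigma$ is a state and the $U_i$ are unitaries on shield systems $A'B'$. The state $\Phi_K$ is the special case without shields.

**Definition 1 (protocol and capacity).** An $(n,K,f)$ protocol starts from a product state and uses each channel $n$ times in a prescribed order. Before, between and after these uses, the nodes perform arbitrary local operations and classical communication (LOCC). At the end, the systems of all relays are traced out, and the terminals share a state with fidelity at least $f$ to a private state of dimension $K$.

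The secret-key capacity $P$ is the supremum of $\liminf\frac1n\log K$ over sequences of protocols with $f\to1$. The quantum capacity $Q$ is defined in the same way, with target $\Phi_K$. Clearly $Q\le P$.

Suppose that $A\in\mathcal S$ and $B\notin\mathcal S$. Let $Q(\mathcal S)$ be the quantum capacity of the two-node network obtained by merging $\mathcal S$ into one node and its complement into another. Let $Q(\mathcal N_e)$ be the capacity of a single link. Then
$$
R_{\rm DS}\triangleq\min_{\mathcal S}\sum_{e\in\delta(\mathcal S)}Q(\mathcal N_e)\ \le\ Q\ \le\ C_{\rm CB}\triangleq\min_{\mathcal S}Q(\mathcal S). \tag{2}
$$
The lower bound is achieved by distilling on each link and swapping along a maximum flow [4]. The upper bound is the *cut-set bound*.

### B. Screened Links

The next definition describes operators that arise from an entanglement swap in which the two inputs can be replaced by a smaller, jointly PPT operator.

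**Definition 2 (screened operator).** A positive operator $\sigma_{AB}$ is *screened* if there are auxiliary systems $D_1,D_2$ and positive operators $J_A$ on $AD_1$, $J_B$ on $D_2B$, $L$ on $AD_1D_2B$ and $M$ on $D_1D_2$ such that
$$
L\le J_A\otimes J_B,\qquad L^{T_{AB}}\ge0, \tag{3}
$$
$$
\sigma=\mathrm{Tr}_{D_1D_2}[ML]=\mathrm{Tr}_{D_1D_2}[M(J_A\otimes J_B)]. \tag{4}
$$

**Lemma 1 (closure).** Positive multiples, sums and tensor products of screened operators are screened. Every separable operator is screened.

*Proof.* For multiples, rescale $M$. For tensor products, take tensor products of the four operators.

For a sum, take $D_k=D_k'\oplus D_k''$, $J_A=J_A'\oplus J_A''$ and $J_B=J_B'\oplus J_B''$. Place $L'\oplus L''$ and $M'\oplus M''$ on the blocks $D_1'D_2'$ and $D_1''D_2''$, with zero on the other two blocks.

A product operator is screened with trivial $D_1,D_2$. Separable operators are sums of these. ∎

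Screened operators need not be PPT. For $d\ge1600$, define the Werner channel on $\mathbb C^d$ by
$$
\mathcal W(X)=\frac{(\mathrm{Tr}X)\,I-tX^T}{d-t},\qquad t=\frac{8}{4d+31}. \tag{5}
$$
Its Choi operator is $(I-tF)/(d-t)$, which is NPT because $td>1$.

**Proposition 1 (a screened NPT channel).** The operator $J_{\mathcal W}$ is screened.

*Proof.* See Appendix B. ∎

**Remark 1.** Together with Theorem 1 below, this implies that $\mathcal W$ alone has zero capacity. The existence of such NPT Werner states is Faisal's theorem [16], and we claim no novelty for it. We include a proof because we need the form (3)–(4), which remains useful when other links are present.

### C. The Converse

For a channel $\mathcal N$, define
$$
\mu(\mathcal N)\triangleq\inf\{\log\nu(S):\ S\ge J_{\mathcal N},\ S\text{ screened}\},
$$
$$
\kappa(\mathcal N)\triangleq\inf\{\log\nu(S):\ S\ge0,\ -S^\Gamma\le J_{\mathcal N}^\Gamma\le S^\Gamma\}.
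$$
The second quantity is the $\kappa$-entanglement of Wang–Wilde [18], which is given by a semidefinite program. It does not depend on which factor is transposed. We use the following facts.

- Both quantities are subadditive, since tensor products of feasible operators are feasible.
- We have $\mu(\mathcal N)=0$ if $J_{\mathcal N}$ is screened, and $\kappa(\mathcal N)=0$ if $\mathcal N$ is PPT.
- For the identity channel $\mathrm{id}_r$ on $\mathbb C^r$, both are at most $\log r$. Take $S=r\sum_i|ii\rangle\langle ii|$ for $\mu$, and $S=I$ for $\kappa$.

**Theorem 1 (two-cut converse).** Partition the nodes into $\mathcal A\ni A$, $\mathcal B\ni B$ and a possibly empty set $\mathcal C$. Put
$$
U\triangleq\sum_{e\text{ joining }\mathcal A\text{ and }\mathcal B}\mu(\mathcal N_e)+\frac12\sum_{e\in\delta(\mathcal C)}\kappa(\mathcal N_e). \tag{6}
$$
Every $(n,K,f)$ protocol satisfies $f\le 2^{nU}/K$. Hence $Q\le P\le U$, and the fidelity decays exponentially at every rate above $U$.

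*Proof.* See Appendix A. ∎

**Remark 2.** By Lemma 1, $\mu$ is at most the max-relative entropy of entanglement of a channel [19]. The choice $\mathcal C=\emptyset$ therefore recovers the max-relative entropy cut bound of [5]. If no edge joins $\mathcal A$ to $\mathcal B$ and all edges in $\delta(\mathcal C)$ are PPT, we recover the PPT case of the no-repeater theorems [13], [14]. The coefficient $1/2$ cannot be reduced, as a chain of two identical noiseless links shows.

## III. Failure of the Cut-Set Bound

We first treat a network with a single relay and then extend the result to arbitrary graphs.

### A. The Single-Relay Network

Consider three nodes $A,C,B$, with a direct link $\mathcal N_0:A\to B$ and relay links $\mathcal N_1:A\to C$ and $\mathcal N_2:C\to B$. The cut-set bound is
$$
C_{\rm CB}=\min\{Q(\mathcal N_0\otimes\mathcal N_1),\,Q(\mathcal N_0\otimes\mathcal N_2)\}.
$$

Let $F$ and $F_2$ be the swaps in dimensions $d$ and $2$. Define a map $\mathcal T$ on $\mathbb C^d\otimes\mathbb C^2$ by
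$$
J_{\mathcal T}=\frac1z\left[\frac Fd\otimes\frac{F_2}2+\Big(I-\frac Fd\Big)\otimes\Big(I-\frac{F_2}2\Big)\right],\qquad z=\frac{3d}2-\frac1d . \tag{7}
$$
This is an activator of the kind introduced in [9], [10]. We verify the properties that we need.

**Lemma 2 (activation).** The map $\mathcal T$ is a PPT channel, and $c\triangleq Q(\mathcal W\otimes\mathcal T)>0$.

*Proof.* The first term in the bracket of (7) is at least $-\frac1{2d}I$, and the second is at least $\frac12(1-\frac1d)I$. So $J_{\mathcal T}\ge0$. The partial trace of the bracket is $zI$, so $\mathcal T$ is a channel. It is PPT because
$$
zJ_{\mathcal T}^\Gamma=\Phi_d\otimes\Phi_2+(I-\Phi_d)\otimes(I-\Phi_2)\ge0 .
$$

Let two parties share the Choi states of $\mathcal W$ and $\mathcal T$. Each party tests whether its two $d$-dimensional systems are in the state $\Phi_d$. If both succeed, the remaining two qubits are described by a positive multiple of
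$$
\omega=\mathrm{Tr}_{\mathbb C^d\otimes\mathbb C^d}\big[((I-tF)^T\otimes I)\,zJ_{\mathcal T}\big]
=(1-td)\frac{F_2}2+(d^2-1)\Big(I-\frac{F_2}2\Big).
$$
This operator is nonzero, so the tests succeed with positive probability. Moreover, $\mathrm{Tr}[\Phi_2\,\omega^\Gamma]=1-td<0$, so $\omega$ is entangled. Every entangled two-qubit state has positive distillable entanglement [20]. ∎

**Theorem 2 (capacity below the cut-set bound).** For integers $k\ge1$ and $q_0,q\ge0$, let
$$
\mathcal N_0=\mathcal W^{\otimes k}\otimes\mathrm{id}_{2^{q_0}},\qquad
\mathcal N_1=\mathcal N_2=\mathcal T^{\otimes k}\otimes\mathrm{id}_{2^q}.
$$
Then
$$
Q=P=q_0+q,\qquad\text{whereas}\qquad C_{\rm CB}\ge q_0+q+kc .
$$
In particular, for $q_0=q=0$ every protocol has $f\le1/K$, while $C_{\rm CB}\to\infty$ as $k\to\infty$.

*Proof.* The noiseless parts of the links achieve the rate $q_0+q$. Proposition 1, Lemma 2 and subadditivity give $\mu(\mathcal N_0)\le q_0$ and $\kappa(\mathcal N_1),\kappa(\mathcal N_2)\le q$. Theorem 1 with $\mathcal C=\{C\}$ then gives $f\le2^{n(q_0+q)}/K$.

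Each of the two cuts contains $q_0+q$ noiseless qubit channels and $k$ copies of $\mathcal W\otimes\mathcal T$. The bound on $C_{\rm CB}$ follows from Lemma 2. ∎

The same example answers the question for distillation with a helper.

**Corollary 1 (assisted distillation).** There is a state $\rho_{ABC}$ with the following properties.

- It has positive distillable entanglement across both cuts $A:BC$ and $AC:B$.
- No tripartite LOCC protocol, on any number of copies, leaves $A$ and $B$ with fidelity above $1/2$ to a Bell pair.

*Proof.* Take the product of the Choi states of $\mathcal W$ on $AB$, of $\mathcal T$ on $AC$ and of $\mathcal T$ on $CB$. The proof of Lemma 2 uses only these states, which gives the first property. One use of the network creates one copy of $\rho_{ABC}$, so Theorem 2 gives the second. ∎

**Remark 3.** The lower bound in (2) is not the capacity either. Take $\mathcal N_0=\mathcal W$, $\mathcal N_1=\mathcal T$ and $\mathcal N_2=\mathrm{id}_{2d}$. Both $\mathcal W$ and the PPT channel $\mathcal T$ have zero quantum capacity, so $R_{\rm DS}=0$. But the relay can pass its output to $B$, so $Q\ge c$.

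### B. Arbitrary Networks

**Theorem 3 (dichotomy).** Fix a simple graph in which $A$ and $B$ are connected, and fix a direction for each edge. Paths are taken without regard to direction.

1. If there is exactly one path from $A$ to $B$, then $Q=C_{\rm CB}$ for every assignment of channels.
2. Otherwise, for every integer $m$ there is an assignment with $Q=P=0$ and $C_{\rm CB}\ge m$.

*Proof.* If the path is unique, each of its edges is a cut by itself. So $C_{\rm CB}$ is at most the smallest $Q(\mathcal N_e)$ on the path, and distillation and swapping achieve this value.

Now let $\pi$ and $\pi'$ be distinct paths. Let $u$ be the last node of their common initial segment, and let $v$ be the first later node of $\pi'$ that lies on $\pi$. The segments $\pi[u,v]$ and $\pi'[u,v]$ are distinct and internally disjoint. Since the graph is simple, one of them has at least two edges. Assign channels as follows:

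- $\mathcal T^{\otimes k}$ on two consecutive edges of that segment;
- $\mathcal W^{\otimes k}$ on one edge of the other segment;
- $\mathrm{id}_{2^m}$ on all remaining edges of $\pi\cup\pi'[u,v]$;
- the trivial one-dimensional channel on every other edge.

A cut containing an edge with $\mathrm{id}_{2^m}$ has value at least $m$. Any other cut separates $u$ from $v$, so it contains the $\mathcal W$ edge and a $\mathcal T$ edge. The Choi states of $\mathcal W$ and $\mathcal T$ are symmetric under exchange of the parties, so the protocol in Lemma 2 works for any directions of these edges. Hence $C_{\rm CB}\ge m$ for large $k$.

Let $\mathcal A$ and $\mathcal B$ be the components of $A$ and $B$ in the subgraph of edges carrying $\mathrm{id}_{2^m}$, and let $\mathcal C$ contain the other nodes. The only nontrivial edge joining $\mathcal A$ and $\mathcal B$ is the $\mathcal W$ edge. The only nontrivial edges in $\delta(\mathcal C)$ are the two $\mathcal T$ edges. Thus $U=0$ in (6). ∎

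## IV. Networks Without Classical Communication

We now remove classical communication from the single-relay network. Write $Q_0$ for the resulting quantum capacity and $Q_0(\mathcal N)$ for that of a single channel. The cut-set bound becomes
$$
C_{{\rm CB},0}=\min\{Q_0(\mathcal N_0\otimes\mathcal N_1),\,Q_0(\mathcal N_0\otimes\mathcal N_2)\}.
$$
The protocol in Lemma 2 needs two-way communication, so we use different channels.

We rely on two standard facts [21]. The capacity $Q_0(\mathcal N)$ is the regularized coherent information, and antidegradable channels have nonpositive coherent information. We also use the following result of Smith–Yard [8]. For any channel $\mathcal H$ and any finite input ensemble with label $X$, there is a finite-dimensional erasure channel $\mathcal E$ with erasure probability $1/2$ such that
$$
Q_0(\mathcal E\otimes\mathcal H)\ge\tfrac12\,[I(X;B)-I(X;E)], \tag{8}
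$$
where $B$ and $E$ are the output and environment of $\mathcal H$.

**Theorem 4 (unassisted networks).** For all $m,\epsilon>0$, there is a single-relay network with $Q_0\le\epsilon$ and $C_{{\rm CB},0}\ge m$.

*Proof.* We use the PPT state of [22] and the transposition argument applied to it in [11]. Let $(u_{jl})$ be the unitary Fourier matrix of order $s$, and put
$$
p=\frac1{1+\sqrt s},\qquad
\Xi=s^{-3/2}\sum_{j,l}u_{jl}\,|j\rangle\langle l|\otimes|l\rangle\langle j|,\qquad
\Delta=\frac1s\sum_j|jj\rangle\langle jj| .
$$
Since $s^2\Xi$ is unitary,
$$
\gamma=\tfrac12\Big[(|00\rangle\langle00|+|11\rangle\langle11|)\otimes I/s^2+|00\rangle\langle11|\otimes\Xi+|11\rangle\langle00|\otimes\Xi^\dagger\Big]
$$
is a private state. The state
$$
\rho=(1-p)\gamma+\tfrac p2\,(|01\rangle\langle01|+|10\rangle\langle10|)\otimes\Delta
$$
has maximally mixed marginals. It is therefore the Choi state of a channel $\mathcal H$ on dimension $2s$. Set $\mathcal N_1=\mathcal N_2=\mathcal H$.

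*The cuts.* Use the equiprobable inputs $|x\rangle\langle x|\otimes I/s$, for $x\in\{0,1\}$. The output bit differs from $x$ with probability $p$, so $I(X;B)\ge1-h(p)$. The two components of $\rho$ have orthogonal supports, $X$ is uniform in each, and $X$ is private in the first. Hence $I(X;E)\le p$. With $\mathcal N_0=\mathcal E$ from (8),
$$
C_{{\rm CB},0}\ge\tfrac12\,[1-h(p)-p]. \tag{9}
$$

*The network.* We have
$$(1-p)\,\Xi^\Gamma=\frac ps\sum_{j,l}u_{jl}|jj\rangle\langle ll| .$$
Since $u$ is unitary, the block of $\rho^\Gamma$ on the key values $01$ and $10$ is positive. Writing $T$ for the transposition map, we obtain
$$
T\circ\mathcal H=(1-p)\mathcal H_0+p\mathcal H_1 .
$$
Here $\mathcal H_1$ is a channel, and $\mathcal H_0$ measures the input bit $x$ and outputs $|x\rangle\langle x|\otimes I/s$. In particular, $\mathcal H$ is PPT.

Over $n$ uses, the relay applies some channel $\mathcal R$ from its received systems to its transmitted systems. The relay path is
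$$
\mathcal H^{\otimes n}\circ\mathcal R\circ\mathcal H^{\otimes n}
=(\mathcal H\circ T)^{\otimes n}\circ(T^{\otimes n}\circ\mathcal R\circ T^{\otimes n})\circ(T\circ\mathcal H)^{\otimes n}.
$$
All three factors on the right are channels. The two applied last can be absorbed into the decoder, so $Q_0\le Q_0(\mathcal E\otimes(T\circ\mathcal H))$.

The channel $(T\circ\mathcal H)^{\otimes n}$ is a mixture in which $\mathcal H_1$ acts on a random set $\mathcal I$ of positions, with $\mathbb E|\mathcal I|=pn$. For fixed $\mathcal I$, discarding the outputs in $\mathcal I$ lowers the coherent information by at most $2|\mathcal I|\log(2s)$. What remains is a product of copies of $\mathcal E$, of $\mathcal H_0$ and of the trace, which is antidegradable. Coherent information is convex in the channel, so
$$
Q_0\le2p\log(2s). \tag{10}
$$

Finally, replace each link by $k$ parallel copies. This multiplies the right-hand sides of (9) and (10) by $k$. Choose $k>2m$, and then take $s$ large. ∎

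## V. Summary and Concluding Remarks

We have shown that networks of independent quantum channels do not satisfy the max-flow min-cut theorem, with or without two-way classical communication. One relay suffices to rule out any constant additive or multiplicative gap. In the two-way setting, the capacity can vanish exactly, and the only simple graphs free of this failure are those with a single path between the terminals.

Our examples have large dimension, and we obtain large cut values by taking tensor powers. It would be useful to know the smallest dimension in which the bound fails, and whether it fails for common noise models such as depolarizing or thermal channels. Neither bound in (2) is the capacity in general, and an exact characterization remains open even for three nodes.

## Appendix A: Proof of Theorem 1

### Matrix Geometric Mean

For positive definite $X$ and $Y$, let
$$X\#Y=X^{1/2}(X^{-1/2}YX^{-1/2})^{1/2}X^{1/2}.$$
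It is the largest Hermitian $H$ with $\begin{pmatrix}X&H\\H&Y\end{pmatrix}\ge0$, and it satisfies $(X\#Y)^{-1}=X^{-1}\#Y^{-1}$. It extends to positive semidefinite matrices by decreasing limits, and for every $\theta>0$ it obeys [23]
$$
X\#Y=Y\#X,\qquad
(X\otimes X')\#(Y\otimes Y')=(X\#Y)\otimes(X'\#Y'),\qquad
X\#Y\le\frac{\theta X+\theta^{-1}Y}2 . \tag{11}
$$

**Lemma 3 (Ando's block inequality).** If $\begin{pmatrix}X_k&Z\\Z^\dagger&Y_k\end{pmatrix}\ge0$ for $k=1,2$, then
$$
\begin{pmatrix}X_1\#X_2&Z\\Z^\dagger&Y_1\#Y_2\end{pmatrix}\ge0 .
$$

*Proof.* By taking decreasing limits, we may assume that the diagonal blocks are definite. Then $X_k\ge ZY_k^{-1}Z^\dagger$. Let $H=Y_1^{-1}\#Y_2^{-1}$. Conjugating $\begin{pmatrix}Y_1^{-1}&H\\H&Y_2^{-1}\end{pmatrix}\ge0$ by $Z\oplus Z$ and enlarging the diagonal gives
$$
\begin{pmatrix}X_1&ZHZ^\dagger\\ZHZ^\dagger&X_2\end{pmatrix}\ge0 .
$$
By maximality, $X_1\#X_2\ge ZHZ^\dagger=Z(Y_1\#Y_2)^{-1}Z^\dagger$, which is the claim. ∎

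### Representation of the Protocol

(i) Merge each of $\mathcal A,\mathcal C,\mathcal B$ into one party. Links inside a group become local operations. Let $\mathsf E_0,\mathsf E_1,\mathsf E_2$ be the sets of edges between $\mathcal A$ and $\mathcal B$, between $\mathcal A$ and $\mathcal C$, and between $\mathcal C$ and $\mathcal B$, respectively.

(ii) Assign the input factor of each Choi operator to the sender and the output factor to the receiver. Every CP map satisfies
$$
\mathcal N(X)=\langle\Upsilon|\,X\otimes J_{\mathcal N}\,|\Upsilon\rangle,
$$
where $\langle\Upsilon|$ acts on the input system and the input factor. This contraction is local to the sender. Every LOCC map has product Kraus operators. So there are operators $a_m,c_m,b_m$, depending only on the protocol, such that its output is
$$
\tau(\vartheta_0,\vartheta_1,\vartheta_2)=\sum_m\mathrm{Tr}_{\mathcal C}\big[(a_m\otimes c_m\otimes b_m)(\vartheta_0\otimes\vartheta_1\otimes\vartheta_2)(a_m\otimes c_m\otimes b_m)^\dagger\big], \tag{12}
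$$
where $\vartheta_k=\bigotimes_{e\in\mathsf E_k}J_{\mathcal N_e}^{\otimes n}$.

Below, $A$ and $B$ denote all the Choi factors held by $\mathcal A$ and $\mathcal B$. The factors of $\vartheta_1$ and $\vartheta_2$ held by $\mathcal C$ are $C_1$ and $C_2$. Formula (12) remains valid when the channels are replaced by arbitrary CP maps.

(iii) Choose $S_e$ feasible for $\mu(\mathcal N_e)$ when $e\in\mathsf E_0$, and feasible for $\kappa(\mathcal N_e)$ when $e\in\mathsf E_1\cup\mathsf E_2$. Put
$$
\chi_k=\bigotimes_{e\in\mathsf E_k}S_e^{\otimes n},\qquad \lambda_k=\prod_{e\in\mathsf E_k}\nu(S_e)^n .
$$
The LOCC steps and the original channels preserve the trace. Each use of the map with Choi operator $S_e$ multiplies it by at most $\nu(S_e)$. Therefore
$$
\mathrm{Tr}\,\tau(\chi_0,\vartheta_1,\chi_2)\le\lambda_0\lambda_2,\qquad
\mathrm{Tr}\,\tau(\chi_0,\chi_1,\vartheta_2)\le\lambda_0\lambda_1 . \tag{13}
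$$

(iv) By Lemma 1, $\chi_0$ is screened. Let $J_A,J_B,L,M$ satisfy (3)–(4) for $\chi_0$. Put $\vartheta=\vartheta_1\otimes\vartheta_2$ and $\chi=\chi_1\otimes\chi_2$.

The constraint defining $\kappa$ says that $\begin{pmatrix}S_e^\Gamma&J_{\mathcal N_e}^\Gamma\\J_{\mathcal N_e}^\Gamma&S_e^\Gamma\end{pmatrix}\ge0$. Take the tensor product of these matrices over all uses of the edges in $\mathsf E_1\cup\mathsf E_2$, and keep the principal submatrix whose block indices all agree. Tensoring it with $L^{T_{AB}}\ge0$ gives
$$
\begin{pmatrix}(L\otimes\chi)^{T_{AB}}&(L\otimes\vartheta)^{T_{AB}}\\(L\otimes\vartheta)^{T_{AB}}&(L\otimes\chi)^{T_{AB}}\end{pmatrix}\ge0 . \tag{14}
$$

### Privacy Test

The target state (1) is supported on the projector [17], [24]
$$
\Pi=\frac1K\sum_{i,j}|ii\rangle\langle jj|\otimes U_iU_j^\dagger .
$$
Monotonicity of the fidelity and the inequality $\vartheta_0\le\chi_0$ give
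$$
f\le\mathrm{Tr}[\Pi\,\tau(\vartheta_0,\vartheta_1,\vartheta_2)]\le\mathrm{Tr}[\Pi\,\tau(\chi_0,\vartheta_1,\vartheta_2)] .
$$

Fix $m$. Let $\alpha_i=\langle i|a_m$ and $\beta_i=\langle i|b_m$, where the bra acts on the key register. Define
$$
V_i=U_i^\dagger(\alpha_i\otimes\beta_i),\qquad
Z_{ij}=\mathrm{Tr}_{A'B'}\big[V_i(L\otimes\vartheta)V_j^\dagger\big].
$$
The operators $Z_{ij}=Z_{ji}^\dagger$ act on $D_1C_1D_2C_2$ and depend on $m$. By (12) and the first equality in (4),
$$
Kf\le\sum_m\mathrm{Tr}\Big[(M\otimes c_m^\dagger c_m)\sum_{i,j}Z_{ij}\Big]. \tag{15}
$$

### Bound on the Coherences

(i) Define positive operators on $D_1C_1$ and on $D_2C_2$ by
$$
X_i=\mathrm{Tr}_{A'}[\alpha_i(J_A\otimes\vartheta_1)\alpha_i^\dagger],\qquad
Y_i=\mathrm{Tr}_{B'}[\beta_i(J_B\otimes\vartheta_2)\beta_i^\dagger].
$$
Define $\tilde X_i$ and $\tilde Y_i$ in the same way, with $\chi_1,\chi_2$ in place of $\vartheta_1,\vartheta_2$. The unitary $U_i$ cancels under $\mathrm{Tr}_{A'B'}$. Since $L\le J_A\otimes J_B$ and $\vartheta,\chi\ge0$,
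$$
Z_{ii}\le X_i\otimes Y_i,\qquad
\mathrm{Tr}_{A'B'}\big[V_i(L\otimes\chi)V_i^\dagger\big]\le\tilde X_i\otimes\tilde Y_i . \tag{16}
$$

(ii) Since $L\otimes\vartheta\ge0$, the matrix $\begin{pmatrix}Z_{ii}&Z_{ij}\\Z_{ji}&Z_{jj}\end{pmatrix}$ is positive. By (16),
$$
\begin{pmatrix}X_i\otimes Y_i&Z_{ij}\\Z_{ji}&X_j\otimes Y_j\end{pmatrix}\ge0 . \tag{17}
$$

(iii) Let $\bar V_i$ be the entrywise complex conjugate of $V_i$. For every operator $H$,
$$
\mathrm{Tr}_{A'B'}\big[\bar V_jH^{T_{AB}}\bar V_i^\dagger\big]=\mathrm{Tr}_{AB}\big[V_j^\dagger V_iH\big]=\mathrm{Tr}_{A'B'}\big[V_iHV_j^\dagger\big].
$$
Conjugate (14) by $\bar V_j\oplus\bar V_i$, trace out $A'B'$, and apply (16). This gives
$$
\begin{pmatrix}\tilde X_j\otimes\tilde Y_j&Z_{ij}\\Z_{ji}&\tilde X_i\otimes\tilde Y_i\end{pmatrix}\ge0 . \tag{18}
$$
The off-diagonal blocks are those of (17), but the indices on the diagonal are exchanged.

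(iv) Put $H_{ij}=(X_i\otimes Y_i)\#(\tilde X_j\otimes\tilde Y_j)$. Lemma 3 applied to (17) and (18) gives $\begin{pmatrix}H_{ij}&Z_{ij}\\Z_{ji}&H_{ji}\end{pmatrix}\ge0$. Testing on vectors $(v,-v)$, we obtain
$$
Z_{ij}+Z_{ji}\le H_{ij}+H_{ji}
$$
for all $i,j$, including $i=j$. By (11), the second tensor factors can be exchanged:
$$
H_{ij}=(X_i\#\tilde X_j)\otimes(\tilde Y_j\#Y_i)=(X_i\otimes\tilde Y_j)\#(\tilde X_j\otimes Y_i)
\le\frac\theta2\,X_i\otimes\tilde Y_j+\frac1{2\theta}\,\tilde X_j\otimes Y_i .
$$
Summing over $i$ and $j$ yields
$$
\sum_{i,j}Z_{ij}\le\frac\theta2\Big(\sum_iX_i\Big)\otimes\Big(\sum_j\tilde Y_j\Big)+\frac1{2\theta}\Big(\sum_j\tilde X_j\Big)\otimes\Big(\sum_iY_i\Big). \tag{19}
$$

(v) Insert (19) into (15). The two key indices are now summed independently, which traces out both key registers. By the second equality in (4), and then (13),
$$
Kf\le\frac\theta2\,\mathrm{Tr}\,\tau(\chi_0,\vartheta_1,\chi_2)+\frac1{2\theta}\,\mathrm{Tr}\,\tau(\chi_0,\chi_1,\vartheta_2)
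\le\frac{\lambda_0}2\Big(\theta\lambda_2+\frac{\lambda_1}\theta\Big).
$$
The choice $\theta=\sqrt{\lambda_1/\lambda_2}$ gives $Kf\le\lambda_0\sqrt{\lambda_1\lambda_2}$. Taking the infimum over the operators $S_e$ gives $Kf\le2^{nU}$. ∎

## Appendix B: Proof of Proposition 1

### Construction

Let $A,D_1,D_2,B$ all have dimension $d\ge1600$, and put
$$
J_A=I+8G_{AD_1},\qquad J_B=I-\tfrac14F_{D_2B},\qquad J=J_A\otimes J_B .
$$
Let $M$ be the projector $\Phi_d$ on $D_1D_2$, also viewed as an operator on all four systems, and let $N=I-M$. Define
$$
Y=\frac I2+\frac{200}d\big(G_{AD_1}+F_{AD_2}+F_{D_2B}\big),\qquad
L=MJM+MJN+NJM+NYN .
$$
We use the three projectors
$$
\Pi_1=G_{AD_1}/d,\qquad\Pi_2=G_{AD_2}/d,\qquad\Pi_3=G_{D_2B}/d .
$$

Expansion in matrix units gives
$$
MG_{AD_1}M=MG_{D_2B}M=MF_{D_2B}M=\frac Md,\qquad MG_{AD_1}F_{D_2B}M=\frac{F_{AB}M}d .
$$
Consequently $MJM=\sigma_{AB}M$, where
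$$
\sigma=\Big(1+\frac{31}{4d}\Big)I-\frac2dF\ \ge\ I .
$$
This is a positive multiple of $J_{\mathcal W}$. Since $MLM=MJM$, condition (4) holds for $\sigma$. It remains to check (3) and $L\ge0$.

### Verification

(i) *Domination.* Since $400/d\le1/4$ and swaps have norm one,
$$
Y\le\tfrac34I+6G_{AD_1}\le J .
$$
Hence $J-L=N(J-Y)N\ge0$.

(ii) *Positivity of $L$.* We have $Y\ge\frac14I+200\,\Pi_1$. Write a vector as $v=x+y$, with $x=Mv$ and $y=Nv$. Because $G^2=dG$,
$$
\|G_{AD_1}x\|=\|G_{D_2B}x\|=\|x\| .
$$
Now
$$
Jx=x+8\big(I-\tfrac14F_{D_2B}\big)G_{AD_1}x-\tfrac14F_{D_2B}x .
$$
The first term is orthogonal to $y$. The second lies in the range of $\Pi_1$ and has norm at most $10\|x\|$. Therefore
$$
\begin{aligned}
\langle v|L|v\rangle&\ge\|x\|^2-20\|x\|\|\Pi_1y\|-\tfrac12\|x\|\|y\|+200\|\Pi_1y\|^2+\tfrac14\|y\|^2\\
&\ge\big(1-\tfrac12-\tfrac14\big)\|x\|^2\ \ge\ 0 .
\end{aligned}
$$

(iii) *Positivity of $L^{T_{AB}}$.* The projectors $M$ and $N$ act only on $D_1D_2$. So $L^{T_{AB}}$ is given by the formula for $L$, with $J$ and $Y$ replaced by
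$$
J^{T_{AB}}=(I+8F_{AD_1})\big(I-\tfrac14G_{D_2B}\big),
$$
$$
Y^{T_{AB}}=\frac I2+\frac{200}d\big(F_{AD_1}+G_{AD_2}+G_{D_2B}\big)\ge200(\Pi_2+\Pi_3).
$$
Also $MJ^{T_{AB}}M=\sigma^TM\ge M$. For $x$ in the range of $M$ we have $F_{AD_1}x=G_{AD_2}x$, so
$$
J^{T_{AB}}x=x+8G_{AD_2}x-\tfrac14(I+8F_{AD_1})G_{D_2B}x .
$$
The second term lies in the range of $\Pi_2$ and has norm $8\|x\|$. The third lies in the range of $\Pi_3$ and has norm at most $\frac94\|x\|$. Hence
$$
\begin{aligned}
\langle v|L^{T_{AB}}|v\rangle&\ge\|x\|^2-16\|x\|\|\Pi_2y\|-\tfrac92\|x\|\|\Pi_3y\|+200\|\Pi_2y\|^2+200\|\Pi_3y\|^2\\
&\ge\Big(1-\frac{64+81/16}{200}\Big)\|x\|^2\ \ge\ 0 .
\end{aligned}
$$

Thus $\sigma$ is screened, and by Lemma 1 so is $J_{\mathcal W}$. ∎
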